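\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,xspace,enumerate}
\usepackage[margin=1in]{geometry}
\newcommand{\E}{\mathbb{E}}
\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\serv}{\mathsf{serv}}
\newcommand{\move}{\mathsf{move}}
\newcommand{\len}{\mathsf{len}}
\newcommand{\dom}{\textsf{DOkMed}\xspace}
\newcommand{\dnc}{\textsf{DNkC}\xspace}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\eps}{\epsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Clustering with dynamic points under arbitrary norms\\ and over unbounded horizons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study clustering with $k$ mobile facilities over $T$ time steps, where we pay for moving the facilities and, in each step, for an arbitrary monotone norm of the client distances. For the online problem against an oblivious adversary, we give a competitive ratio of $\sqrt k$ times a polylogarithmic factor in the size of the metric, its aspect ratio and $T$. The best previous ratio was $O(k)$. We also prove a lower bound of $\Omega((k/\log k)^{1/3})$. With $(1+\eps)k$ facilities, we obtain a polynomial-time $O(1/\eps+\log(kT))$-approximation and a polylogarithmic competitive ratio, both with optimal dependence on $\eps$. Without extra facilities, dynamic ordered $k$-median with unbounded $T$ is NP-hard to approximate within an almost polynomial factor.
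\end{abstract}

\section{Introduction}

When the points to be clustered change over time, good centers should follow them without moving too much. Deng, Li and Rabani~\cite{DLR} modeled this trade-off by \emph{dynamic ordered $k$-median} (\dom). Each of $T$ time steps has its own clients, whose distances to $k$ mobile facilities are sorted and multiplied by a non-increasing weight vector. Moving a facility costs $\gamma$ per unit distance. They gave a constant approximation for $T=2$, and an $O(\gamma/w_{\min})$-approximation for constant $T$ when all weights are at least $w_{\min}>0$. They asked whether the dependence on $\gamma$ and $w_{\min}$ is inevitable, and whether there are lower bounds beyond those of static clustering.

An evolving data set is usually observed for many steps, and its future is often unknown. Coester, Huang and Mitzenmacher~\cite{CHM} recently studied the online problem for every monotone norm. They obtained the ratio $O(k)$, which is optimal against adaptive adversaries. Against oblivious adversaries they obtained a polylogarithmic ratio for $k$-median. To our knowledge, no ratio $o(k)$ was known for $k$-center, for the $\ell_2$ norm, or for ordered objectives in general.

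In this paper we treat both questions in one model, with no restriction on $T$, $\gamma$ or the norm. A norm $N$ is \emph{monotone} if $0\le u\le v$ implies $N(u)\le N(v)$. For multi-sets $Y,Z$ of equal size, $m(Y,Z)$ is the minimum cost of a perfect matching between them.

\begin{definition}
(\dnc). An instance of \emph{dynamic norm $k$-clustering} consists of an $n$-point metric $(X,d)$, an integer $k<n$, and for each $t\in[T]$ a client set $C_t\subseteq X$, a non-empty set of locations $F_t\subseteq X$, and a monotone norm $N_t$ on $\mathbb R^{C_t}$. A solution is a sequence $A=(A_t)$ of multi-sets $A_t\subseteq F_t$ of size $k$. Writing $d(C_t,A_t)=(d(j,A_t))_{j\in C_t}$, its cost is the sum of
\[
\serv(A)=\sum_{t=1}^TN_t\bigl(d(C_t,A_t)\bigr)\qquad\text{and}\qquad \move(A)=\sum_{t=1}^{T-1}m(A_t,A_{t+1}).
\]
In the \emph{online} version, $F_t=X$, the facilities start from a given configuration, and $(C_t,N_t)$ is revealed just before $A_t$ is chosen. The input is fixed in advance by an oblivious adversary.
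\end{definition}

\dom is the case of ordered norms, with $\gamma$ absorbed into the weights. We scale the metric so that the smallest positive distance is $1$, and denote the diameter by $\Delta$. We always use $\opt$ for the optimal offline cost with $k$ facilities, even if the algorithm has more. Logarithms are to base $2$.

\begin{remark}
Offline, the norms are given by evaluation oracles. Online, the running time is unrestricted and $T$ is known. Competitive ratios hold up to an additive term that depends only on the metric and $k$, and at most logarithmically on $T$.
\end{remark}

\subsection{Our results}

\subsubsection{The offline problem}

For unbounded $T$, a few extra facilities change the approximability completely.

\begin{theorem}
For every integer $s\in[1,k]$, there is a polynomial-time $O(k/s+\log(kT))$-approximation for \dnc that uses $k+s$ facilities (Theorem~\ref{thm:offline}). The same ratio is achieved with $k$ facilities in time $n^{O(s)}$ times a polynomial (Corollary~\ref{cor:exact}).
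\end{theorem}

\begin{theorem}
The following lower bounds hold.
\begin{itemize}
\item For every $\delta>0$, \dom with $T$ in the input is NP-hard to approximate within $2^{\log^{1-\delta}(nT)}$, even for $\gamma=1$ and the $k$-center objective (Theorem~\ref{thm:np}).
\item With polynomially many oracle queries, the ratio $\Omega(k/s)$ is necessary for \dnc when $\sqrt{k\log k}\le s\le k/2$ (Theorem~\ref{thm:oracle}).
\end{itemize}
\end{theorem}

The first bound also shows that, once $T$ is unbounded, a dependence on $\gamma/w_{\min}$ is inevitable.

\subparagraph{Our techniques.}
A guarantee on the expected distance of each client does not suffice for a norm such as $\ell_\infty$. We therefore round a fractional solution so that \emph{every} point, at \emph{every} time, is within $O(k/s)$ times its fractional distance from a facility. The filtering in~\cite{DLR} starts afresh at each step and pays for this in service cost. Our filtered balls persist until enough fractional movement has occurred near them, and that movement pays for replacing them. A minimum-cost flow then places a facility in each ball.

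\subsubsection{The online problem}

Our main result is that randomization beats the ratio $k$ by a polynomial factor for all monotone norms, and that the optimal ratio is nevertheless polynomial in $k$.

\begin{theorem}
Online \dnc has the following bounds.
\begin{itemize}
\item With $k$ facilities, there is a randomized $\sqrt k\cdot\mathrm{polylog}(n\Delta T)$-competitive algorithm (Theorem~\ref{thm:online}). Every randomized algorithm has ratio $\Omega((k/\log k)^{1/3})$ for infinitely many $k$, even on uniform metrics (Theorem~\ref{thm:lower}).
\item With $\lceil(1+\eps)k\rceil$ facilities, $\eps\in(0,1]$, the ratio $\eps^{-1}\cdot\mathrm{polylog}(n\Delta)$ is achievable (Theorem~\ref{thm:extra}), and $\Omega(1/\eps)$ is necessary (Theorem~\ref{thm:lower}).
\end{itemize}
\end{theorem}

\subparagraph{Our techniques.}
We first simulate a solution with $k+s$ facilities, losing $k/s$ in service cost but only a polylogarithmic factor in movement. It remains to choose $s$ of these facilities, the \emph{holes}, to be left out. We show that there is a good choice of holes that moves little. We then learn it with a hierarchy of experts, one level per distance scale, losing a factor of about $s$ in movement and a constant in service. Taking $s\approx\sqrt k$ balances the two losses.

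\subsection{Related work}

Static clustering with ordered and symmetric norms has constant approximations~\cite{BSS,CS}. Chlamt\'a\v c, Makarychev and Vakilian~\cite{CMV} studied cascaded norms, which include dynamic $k$-center with immobile facilities. They gave polynomial approximation ratios and conjectural hardness via Min $k$-Union. Our NP-hardness proof uses the movement cost instead. For dynamic $k$-median with weighted clients, tree embeddings give an $O(\log n)$-approximation~\cite{DEHLS}. They preserve distances only in expectation, so they do not handle general norms.

Our rounding combines filtering~\cite{LV,CL} with flows, as does~\cite{DLR}. Buchbinder, Levin and Yang~\cite{BLY} maintain filtered balls over time with a logarithmic loss. They count changes of centers, rather than distance moved, and use $O(k)$ centers for $k$-median.

Online, we use the algorithm of~\cite{CHM} for weighted $k$-median as a black box, and we borrow their idea of linearizing a norm by a norming functional. The learning step uses exponential weights with switching costs~\cite{BB}, a prior on sequences of states~\cite{HW}, and recursion over scales~\cite{BBBT}. Generic bounds for metrical task systems~\cite{CoL} would lose $s^2$ where we lose $s$. Our oracle lower bound adapts the construction of Svitkina and Fleischer~\cite{SF}, and the norms in our online lower bound are inspired by the matroids of Balcan and Harvey~\cite{BH}.

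\subsection{Organization}

Section~\ref{sec:offline} presents the rounding, the offline algorithms and the lemma on holes. Section~\ref{sec:online} gives the online algorithms. Section~\ref{sec:lower} proves the lower bounds, and Section~\ref{sec:future} lists what remains open.

\section{An approximation for \dnc}\label{sec:offline}

Fix an integer $s\in[1,k]$, and let
\[
\theta=\frac{k}{k+s}\ge\frac12,\qquad \eps=\frac{1-\theta}{2}\ge \frac{s}{4k},\qquad \lambda=\log\bigl(2k\min\{T,\Delta\}\bigr).
\]
We write $B(x,r)$ for the closed ball of radius $r$ around $x$.

\subsection{Convex relaxation}

A \emph{fractional solution} consists of vectors $y_t\in\mathbb R_{\ge0}^{F_t}$ of total mass $k$, together with transport plans $z_t$ whose marginals are $y_t$ and $y_{t+1}$. Its movement and the fractional distance of a point $v$ are
\[
M=\sum_{t<T}\sum_{i,i'}z_t(i,i')\,d(i,i'),\qquad c_t(v)=\int_0^\infty\bigl(1-y_t(B(v,u))\bigr)^+\,du .
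\]
Thus $c_t(v)$ is the cost of sending the nearest unit of $y_t$ to $v$. It is convex in $y_t$, and it equals $d(v,A_t)$ for an integral solution $A_t$. Minimizing $\sum_tN_t((c_t(j))_{j\in C_t})+M$ is therefore a convex relaxation of \dnc.

If $\opt=0$, an optimal solution is stationary and has a facility on every client, which is easy to find. Otherwise $\opt$ is at least $\min\{1,\min_{t,j}N_t(e_j)\}$. Solving the relaxation to this additive error by the ellipsoid method~\cite{GLS} gives a fractional solution of value at most $2\opt$.

By composing the transport plans, we view a fractional solution as a continuum of \emph{particles} of total mass $k$. Each particle $q$ follows a path $q(t)\in F_t$, and $M$ is the total length of these paths, weighted by mass.

\subsection{Flow-based rounding}

Define the \emph{deficiency} of a ball and the \emph{local movement} in it by
\[
\varphi_t(x,R)=\frac1R\int_0^R\bigl(1-y_t(B(x,u))\bigr)^+du,\qquad
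\mu_t(x,R)=\sum_{\{i,i'\}\cap B(x,R)\ne\emptyset}z_t(i,i')\,d(i,i').
\]
The deficiency is non-increasing in $R$, and it is at most $c_t(x)/R$. A step from $i$ to $i'$ changes $y(B(x,u))$ only for $u$ between $d(x,i)$ and $d(x,i')$. Hence
\begin{equation}\label{eq:lip}
R\,\bigl|\varphi_{t+1}(x,R)-\varphi_t(x,R)\bigr|\le\mu_t(x,R).
\end{equation}

All radii below are powers of two that are at least $1/32$. Let $\rho_t(v)$ be the smallest radius with $\varphi_t(v,\rho_t(v))\le\eps/2$. By minimality,
\begin{equation}\label{eq:rho}
\rho_t(v)=1/32\qquad\text{or}\qquad \rho_t(v)<4c_t(v)/\eps\le4\Delta/\eps .
\end{equation}

We maintain a set of \emph{pins} $(x,R)$, each with a center and a radius. It is initially empty. At each time $t$ we do the following.

\begin{enumerate}[Step 1.]
\item Delete every pin $(x,R)$, born at some time $b$, for which $\sum_{u=b}^{t-1}\mu_u(x,4R)>\eps R/4$.
\item While some $v\in X$ has no pin center within distance $16\rho_t(v)$, create a pin as follows. Start with $(x,R)=(v,\rho_t(v))$. As long as $R>1/32$ and some $x'\in B(x,3R)$ has $\varphi_t(x',R/2)\le\eps$, replace $(x,R)$ by $(x',R/2)$. The final pair is the new pin.
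\end{enumerate}

The new pin satisfies $\varphi_t(x,R)\le\eps$, $R\le\rho_t(v)$ and $d(x,v)<6\rho_t(v)$. In particular, each $v$ causes at most one birth at time $t$.

Let $p=(x,R)$ be alive at times $b,\dots,e$. Its \emph{site path} $\sigma_p$ is a shortest path such that $\sigma_p(t)\in F_t\cap B(x,2R)$ for $t\in[b,e]$ and $d(x,\sigma_p(b))\le4\eps R$. Lemma~\ref{lem:mass} shows that such a path exists. If every $F_t$ equals $X$, we take the constant path at $x$. In that case the whole construction is online.

Let $P_t$ be the set of sites $\sigma_p(t)$ of the pins alive at time $t$. Finding a sequence of $(k+s)$-element multi-sets with $P_t\subseteq A_t\subseteq F_t$ and minimum movement is a minimum-cost flow problem. The network has one layer $F_t$ for each time, the flow has value $k+s$, and each node of $P_t$ has a lower bound of $1$. An optimal flow may be taken integral, so it suffices to exhibit a cheap fractional flow.

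\subsection{Analysis}

\begin{lemma}\label{lem:geometry}
The pins alive at time $t$ have the following properties.
\begin{enumerate}[(1)]
\item If $(x,R)$ is a pin and $R\ge8\rho_t(v)$, then $d(x,v)>3R$.
\item The balls $B(x,2R)$ are pairwise disjoint. For pins of equal radius, so are the balls $B(x,4R)$.
\item Every $v\in X$ satisfies $d(v,P_t)\le96\,c_t(v)/\eps$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), suppose that $d(x,v)\le3R$, and let $b$ be the birth time of the pin. As $R>1/32$, the stopping rule of Step~2 gives $\varphi_b(v,R/2)>\eps$. On the other hand, $\varphi_t(v,R/2)\le\eps/2$. By~\eqref{eq:lip}, $\sum_{u=b}^{t-1}\mu_u(v,R/2)>\eps R/4$. Since $B(v,R/2)\subseteq B(x,4R)$, Step~1 would have deleted the pin.

For (2), let a pin $(x',R')$ be created from $v$, put $\rho=\rho_t(v)\ge R'$, and consider an existing pin $(x,R)$. If $R\le4\rho$, then $d(x,x')>16\rho-6\rho\ge2R+2R'$, and also $d(x,x')>8R$ when $R=R'$. If $R\ge8\rho$, then $R\neq R'$, and (1) gives $d(x,x')>3R-6\rho\ge2R+2R'$.

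For (3), some pin $(x,R)$ has $d(x,v)\le16\rho_t(v)$. By (1), $R\le4\rho_t(v)$, so its site is within $24\rho_t(v)$ of $v$. Now use~\eqref{eq:rho}, noting that a distance of at most $24/32$ is zero.
\end{proof}

\begin{lemma}\label{lem:mass}
For each pin $p=(x,R)$ alive during $[b,e]$, there is a set $G_p$ of particles of mass $\theta$ that stay in $B(x,2R)$ throughout $[b,e]$. Their total distance to $x$ at time $b$ is at most $\eps R$. If $\len(G_p)$ denotes their total movement during $[b,e]$, then $\theta\cdot\len(\sigma_p)\le2\len(G_p)$.
\end{lemma}
\begin{proof}
Since $\varphi_b(x,R)\le\eps$, we have $y_b(B(x,R))\ge1-\eps$. Take the mass $1-\eps$ nearest to $x$ at time $b$. Its total distance to $x$ is $\int_0^R(1-\eps-y_b(B(x,u)))^+du\le\eps R$.

A particle that gets from $B(x,R)$ to the outside of $B(x,2R)$ contributes more than $R$ per unit mass to the local movement in $B(x,4R)$. That movement is at most $\eps R/4$ during $[b,e]$, so at most $\eps/4$ mass leaves. Choose $G_p$ of mass $\theta=1-2\eps$ from the rest.

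By Markov's inequality, at most $1/4\le\theta/2$ mass of $G_p$ starts farther than $4\eps R$ from $x$. The paths of all other particles of $G_p$ are candidates for $\sigma_p$, and the shortest has length at most $2\len(G_p)/\theta$.
\end{proof}

By Lemma~\ref{lem:geometry}(2), pins alive at the same time have disjoint sets $G_p$. So at most $k/\theta=k+s$ pins are alive at any time, and $\sum_p\len(G_p)\le M$.

\begin{lemma}\label{lem:deleted}
The sum of $\eps R$ over all deleted pins is $O(\lambda M)$.
\end{lemma}
\begin{proof}
Fix a radius $R$. Each deleted pin of this radius has accumulated more than $\eps R/4$ local movement in $B(x,4R)$. These balls are disjoint at each time, and a step has two endpoints. So the deleted pins of radius $R$ contribute at most $8M$.

By~\eqref{eq:rho} there are only $O(\log(2k\Delta))$ radii. Moreover, no pin with $\eps R\ge4M$ is deleted. The pins with $\eps R\le M/((k+s)T)$ contribute at most $M$ together, since at most $k+s$ pins are born in each step. This leaves $O(\log(2kT))$ radii.
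\end{proof}

Call a pin \emph{final} if it is never deleted.

\begin{lemma}\label{lem:flow}
The flow problem has a fractional solution of cost $O(\lambda M)$, plus at most $10\eps R$ for each final pin $(x,R)$. The latter cost is incurred in the transition into the birth time of the pin.
\end{lemma}
\begin{proof}
For each pin $p$, let the particles of $G_p$ follow $\sigma_p$ during $[b,e]$ in place of their own paths. This is consistent, since the sets of simultaneously alive pins are disjoint. We bound the extra cost using the triangle inequality and Lemma~\ref{lem:mass}.

Joining $\sigma_p$ at time $b$ costs at most $\eps R+4\theta\eps R\le5\eps R$. Following it costs at most $2\len(G_p)$. If $p$ is deleted, returning to the original paths costs at most $5\eps R+\len(G_p)+\theta\len(\sigma_p)\le5\eps R+3\len(G_p)$.

Apart from the joining costs of final pins, the total movement is thus $O(\lambda M)$ by Lemma~\ref{lem:deleted}. Multiplying all masses by $1/\theta\le2$ gives a flow of value $k+s$ with at least one unit on every site.
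\end{proof}

\begin{theorem}\label{thm:offline}
In polynomial time one can find a solution $A$ with $k+s$ facilities such that $\serv(A)=O(k/s)\cdot\opt$ and $\move(A)=O(\lambda)\cdot\opt$.
\end{theorem}
\begin{proof}
We only need to avoid the cost of the final pins. Run the rounding on a longer sequence of $2(k+s)$ \emph{passes}, which traverse the fractional solution alternately forward and backward in time. This changes $\lambda$ by at most a constant factor.

There are at most $k+s$ final pins, so at least half of the passes contain no birth of a final pin. By Lemma~\ref{lem:flow} and averaging, one of these passes has a flow of cost $O(\lambda M)$. We solve the flow problem on each pass and keep the cheapest solution, reversing time if needed. Lemma~\ref{lem:geometry}(3) and monotonicity give $N_t(d(C_t,A_t))\le(96/\eps)\,N_t((c_t(j))_{j\in C_t})$ for every $t$.
\end{proof}

\subsection{Removing the extra facilities}

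For $h,h'\in X^s$, let $D(h,h')=\sum_{i=1}^s d(h_i,h'_i)$. Given a solution $A$ with $k+s$ facilities, regard $h$ as a multi-set of \emph{holes}, and define
\begin{equation}\label{eq:task}
f_t(h)=\begin{cases}N_t\bigl(d(C_t,A_t\setminus h)\bigr)&\text{if }h\subseteq A_t,\\ \infty&\text{otherwise.}\end{cases}
\end{equation}
By duality, $m(Y,Z)$ is the maximum of $\sum_{x\in Y}g(x)-\sum_{x\in Z}g(x)$ over $1$-Lipschitz functions $g$. Hence $m(A_t\setminus h,A_{t+1}\setminus h')\le m(A_t,A_{t+1})+D(h,h')$. A sequence of holes $h(t)\subseteq A_t$ therefore gives a solution with $k$ facilities of cost at most
\begin{equation}\label{eq:holecost}
\move(A)+\sum_tf_t(h(t))+\sum_tD(h(t),h(t+1)).
\end{equation}

\begin{lemma}\label{lem:holes}
For every $A$ with $k+s$ facilities, there is a sequence $h^*$ with
\[
\sum_tf_t(h^*(t))\le4\opt+3\serv(A),\qquad \sum_tD(h^*(t),h^*(t+1))\le4\opt+5\move(A).
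\]
\end{lemma}
\begin{proof}
Let $O$ be an optimal solution. Label the facilities of $O$ and of $A$ along optimal matchings between consecutive steps, and put $K=\move(A)+\move(O)$. We maintain an injection $\pi$ from the facilities of $O$ to those of $A$. The holes are the $s$ unmatched facilities of $A$. Let $\Phi=\sum_od(o,\pi(o))$, and start with the injection minimizing $\Phi$ at time $1$.

At each time, as long as some $o$ and some hole $a$ satisfy $3d(o,a)<d(o,\pi(o))$, match $o$ to $a$ and turn its old partner into a hole. The hole jumps by at most $\frac43d(o,\pi(o))$, and $\Phi$ drops by at least $\frac23d(o,\pi(o))$.

Movement increases $\Phi$ by at most $K$ in total. The initial value of $\Phi$ exceeds the final one by at most $K$, because the final injection was a candidate at time $1$. So the swaps decrease $\Phi$ by at most $2K$, and the jumps have total length at most $4K$. Between jumps the holes travel with $A$, for at most $\move(A)$.

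After the swaps at time $t$, every $o\in O_t$ has $d(o,A_t\setminus h^*(t))\le3d(o,A_t)$. Applying this to the facility $o$ nearest to a client $j$ gives $d(j,A_t\setminus h^*(t))\le4d(j,O_t)+3d(j,A_t)$. Now take norms.
\end{proof}

\begin{corollary}\label{cor:exact}
\dnc has an $O(k/s+\lambda)$-approximation with $k$ facilities that runs in time $n^{O(s)}$ times a polynomial.
\end{corollary}
\begin{proof}
Take $A$ from Theorem~\ref{thm:offline}, minimize~\eqref{eq:holecost} by dynamic programming over $X^s$, and apply Lemma~\ref{lem:holes}.
\end{proof}

\section{Competitive algorithms for online \dnc}\label{sec:online}

We use the following known result.

\begin{theorem}[\cite{CHM} with~\cite{BCLLM}]\label{thm:box}
For each $\kappa\le2k$, there is a randomized online algorithm $\calB_\kappa$ with $\kappa$ facilities for the case where every $N_t$ is a weighted $\ell_1$ norm. Against oblivious adversaries, its expected cost is at most $\beta$ times the optimum with $\kappa$ facilities, plus a term independent of the request sequence, where $\beta=O(\log^2(2k)\log n)$.
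\end{theorem}

The announced $k$-server algorithm of~\cite{OAI} improves $\beta$ to $O(\log^2(2k))$, but we do not need this. We omit additive terms from the bounds in this section.

\subsection{An algorithm with extra facilities}

\begin{lemma}\label{lem:frac}
There is a deterministic online algorithm that produces a fractional solution with $M\le\beta\opt$ and $\sum_tN_t((c_t(j))_{j\in C_t})\le\beta\opt$.
\end{lemma}
\begin{proof}
We simulate $\calB_k$, splitting step $t$ into $J=\lceil N_t(\mathbf1)\rceil$ substeps. At the start of a substep, let $Y$ be the random configuration of $\calB_k$, and let $u=\E[d(C_t,Y)]$. Choose $w\ge0$ such that $\langle w,u\rangle=N_t(u)$ and $\langle w,v\rangle\le N_t(v)$ for all $v\ge0$. Such a vector exists because $N_t$ is a monotone norm. Give $\calB_k$ the clients $C_t$ with weights $w/J$.

These requests depend only on the distribution of $Y$, so they form an oblivious input. An optimal solution of \dnc, held fixed within each step, serves them at cost at most $\opt$.

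Suppose that $\calB_k$ moves from $Y$ to $Y'$. We have $d(j,Y)\le d(j,Y')+m(Y,Y')$ and $\langle w,\mathbf1\rangle\le J$. So it pays at least $\langle w,d(C_t,Y)\rangle/J$, whose expectation is $N_t(u)/J$.

Let $y_t=\E[Y]$ at the start of the substep with the smallest $N_t(u)$. This value is at most the expected cost of $\calB_k$ in step $t$, and $c_t(j)\le u_j$ by convexity. With optimal transport plans between consecutive vectors $y_t$, the movement $M$ is at most the expected movement of $\calB_k$.
\end{proof}

\begin{theorem}\label{thm:extra}
There is a randomized online algorithm with $k+s$ facilities whose solution $A$ satisfies
\[
\E[\serv(A)]=O(\beta k/s+\beta^2\lambda)\cdot\opt,\qquad \E[\move(A)]=O(\beta^2\lambda)\cdot\opt .
\]
\end{theorem}
\begin{proof}
Compute the sites $P_t$ online from the fractional solution of Lemma~\ref{lem:frac}. At time $t$, give $\calB_{k+s}$ the clients $P_t$, each of weight $N_t(\mathbf 1)$, and let $A_t$ be its configuration.

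By Lemma~\ref{lem:flow}, this deterministic input has a solution with no service cost and with movement $O(\lambda M+k\Delta)$. Here the term $k\Delta$ covers the initial move and the at most $k+s$ final pins, by~\eqref{eq:rho}. So $\calB_{k+s}$ has expected cost $O(\beta^2\lambda)\opt$. Finally,
\[
N_t(d(C_t,A_t))\le N_t(d(C_t,P_t))+N_t(\mathbf1)\max_{x\in P_t}d(x,A_t).
\]
The first terms sum to $O(\beta k/s)\opt$ by Lemma~\ref{lem:geometry}(3). The second term is at most the service cost of $\calB_{k+s}$ at time $t$.
\end{proof}

\subsection{Learning the holes}

We next choose the holes online. The following lemma holds for arbitrary cost functions on $X^s$. Let $L$ be the least integer with $2^L>\Delta$.

\begin{lemma}\label{lem:experts}
Fix $h(0)\in X^s$, and let functions $f_t:X^s\to[0,\infty]$ be revealed online. There is a randomized algorithm that chooses $h(t)$ after seeing $f_t$ and has the following guarantee. For every sequence $h^*$ starting at $h(0)$, with $S^*=\sum_tf_t(h^*(t))<\infty$ and total movement $M^*$,
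\[
\E\Bigl[\sum_tf_t(h(t))+D(h(t-1),h(t))\Bigr]=O\bigl(S^*+sL^2\log(2snT)\,M^*+sL\Delta\bigr).
\]
\end{lemma}
\begin{proof}
A \emph{trajectory} is a sequence $g(0),\dots,g(T)\in X^s$ with $g(0)=h(0)$. Let $J(g)$ be the number of pairs $(i,t)$ with $g_i(t)\ne g_i(t-1)$, and put $\pi(g)=\frac12(2snT)^{-J(g)}$. At most $(snT)^J$ trajectories have $J$ changes, so $\sum_g\pi(g)\le1$.

\medskip\noindent\textbf{The algorithm.}
For each level $j\in\{0,\dots,L\}$ and each trajectory $g$, we define an online algorithm $\calA(j,g)$. Each of its $s$ coordinates will always be within distance $2^{j+2}$ of the corresponding coordinate of $g$. The algorithm $\calA(0,g)$ simply follows $g$.

For $j\ge1$, the \emph{experts} of $\calA(j,g)$ are the trajectories $g'$ with $d(g'_i(t),g_i(t))\le2^{j+1}$ for all $i$ and $t$. We simulate $\calA(j-1,g')$ for every expert and always occupy the position of one of these simulations. This maintains the distance bound. It also shows that any two simulations are at $D$-distance at most $D_j=s2^{j+3}$.

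Let $\ell_t(g')\in[0,\infty]$ be the expected cost of $\calA(j-1,g')$ in step $t$, including movement. It is determined by $f_1,\dots,f_t$. With $\eta=1/(LD_j)$, give $g'$ the weight $\pi(g')\exp(-\eta\sum_{u\le t}\ell_u(g'))$. Let $W_t$ be the total weight and $p_t$ the normalized distribution. At time $t$ we follow an expert with distribution $p_t$, changing experts with probability equal to the total variation distance between $p_{t-1}$ and $p_t$. These choices are independent of the coins of the simulations. If $W_t=0$, we keep the current expert.

We run $\calA(L,g)$ for the constant trajectory $g$.

\medskip\noindent\textbf{One level.}
Suppose that some expert $g'$ has finite total loss, so that $W_T>0$. Jensen's inequality gives
\[
W_{t-1}/W_t\ge\E_{p_t}[e^{\eta\ell_t}]\ge e^{\eta\E_{p_t}[\ell_t]}.
\]
Also $p_t\ge p_{t-1}e^{-\eta\ell_t}$ pointwise. So the probability of changing experts is at most $1-W_t/W_{t-1}\le\ln(W_{t-1}/W_t)$.

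The cost of step $t$ is at most the cost of the new expert in that step, plus $D_j$ if we changed experts. Its expectation is therefore at most $(1/\eta+D_j)\ln(W_{t-1}/W_t)$. Sum over $t$, use $W_0\le1$, and bound $W_T$ from below by the weight of $g'$. Writing $\mathrm{cost}$ for the total expected cost, we get
\begin{equation}\label{eq:level}
\mathrm{cost}(\calA(j,g))\le\Bigl(1+\frac1L\Bigr)\Bigl(\mathrm{cost}(\calA(j-1,g'))+LD_j\ln\frac1{\pi(g')}\Bigr).
\end{equation}

\medskip\noindent\textbf{All levels.}
Let $g^j$ be a lazy copy of $h^*$, in which coordinate $i$ stays put until its distance to $h_i^*(t)$ is at least $2^j$, and then jumps to $h_i^*(t)$. Then $g^0=h^*$, the trajectory $g^L$ is constant, and $J(g^j)\le M^*/2^j$. Each coordinate of $g^j$ stays within $2^j$ of that of $h^*$, so $g^{j-1}$ is an expert of $\calA(j,g^j)$. Moreover,
\[
D_j\ln\frac1{\pi(g^{j-1})}\le D_j+16sM^*\ln(2snT).
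\]
Apply~\eqref{eq:level} for $j=1,\dots,L$, starting from $\mathrm{cost}(\calA(0,g^0))=S^*+M^*$. Since $(1+1/L)^L\le e$ and $\sum_jD_j=O(s\Delta)$, the lemma follows.
\end{proof}

\begin{theorem}\label{thm:online}
Online \dnc has a randomized algorithm with exactly $k$ facilities and competitive ratio
\[
O\bigl(\sqrt k\cdot\beta^2\lambda L^2\log(nT)\bigr)=\sqrt k\cdot\mathrm{polylog}(n\Delta T).
\]
\end{theorem}
\begin{proof}
Simulate the algorithm of Theorem~\ref{thm:extra} to obtain $A$. Run Lemma~\ref{lem:experts}, with independent coins, on the functions~\eqref{eq:task}, and output $A_t\setminus h(t)$.

Conditioned on $A$, the functions $f_t$ are fixed. We compare with the sequence $h^*$ of Lemma~\ref{lem:holes}; reaching it from $h(0)$ costs at most $s\Delta$. The expected cost in Lemma~\ref{lem:experts} is then finite, so $h(t)\subseteq A_t$ with probability one. By~\eqref{eq:holecost}, our expected cost given $A$ is
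\[
O\bigl(\opt+\serv(A)\bigr)+O\bigl(sL^2\log(nT)\bigr)\cdot\bigl(\opt+\move(A)\bigr).
\]
Taking the expectation over $A$ gives the ratio $O(\beta k/s+s\beta^2\lambda L^2\log(nT))$. Set $s=\lceil\sqrt k\rceil$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

\subsection{The hardness of approximating \dom}

An instance of $\mathrm{MMSA}_3$ is a formula $\bigwedge_{g=1}^G\bigvee_{i\in X_g}\bigwedge_{v\in V_i}v$ over a set $V$ of variables. The goal is to satisfy it with the fewest true variables. Dinur and Safra~\cite{DS} proved that, for every $\delta>0$, this is NP-hard to approximate within $2^{\log^{1-\delta}I}$ on formulas of size $I$.

\begin{theorem}\label{thm:np}
For every $\delta>0$, \dom with $T$ in the input is NP-hard to approximate within $2^{\log^{1-\delta}(nT)}$. This holds for $\gamma=1$, $F_t=X$, and weight vectors with a single non-zero entry.
\end{theorem}
\begin{proof}
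We may assume that the index sets $X_g$ are disjoint and have size at least $2$, and that the optimum $\nu$ of the formula is at least $1$. Let $Q=G|V|$. The metric has point set $X=\bigcup_gX_g$, with distance $1$ inside a group $X_g$ and distance $Q$ between groups. Let $k=|X|-G$.

At time $1$, the clients are all points but one of each group, and the largest client distance has weight $Q$. Then come $Q$ rounds, each with one step for every variable. In the step for $v$, the clients are $\{i:v\in V_i\}$, and the largest distance has weight $1/|V|$.

Given an optimal assignment, serve time $1$ at no cost. Then, in each group, move at most one facility so that the empty point is a satisfied term, and stay there. The cost is at most $G+Q\nu/|V|\le2G\nu$.

Conversely, consider a solution of cost less than $Q$. It occupies all clients of time $1$ and never moves a facility between groups. So every group has an empty point at all times. A round in which some facility moves costs at least $1\ge\nu/|V|$. In any other round, the variables of the empty points satisfy the formula, and each of them costs at least $1/|V|$. Thus the solution costs at least $Q\nu/|V|=G\nu$. As $Q\ge G\nu$, we conclude that $G\nu\le\opt\le2G\nu$. Since $nT$ is polynomial in $I$ and $\delta$ is arbitrary, the theorem follows.
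\end{proof}

\begin{remark}
Replacing the zero weights by $w_{\min}=1/(nTQ)$ adds at most $1$ to every cost. Hence, for unbounded $T$, an approximation ratio of $2^{\log^{1-\delta}(\gamma/w_{\min})}$ is also NP-hard to achieve.
\end{remark}

\subsection{A lower bound in the oracle model}

In the next two proofs, the metric is uniform and every point is a client. The distance vector is then the indicator vector of the set of empty points.

\begin{theorem}\label{thm:oracle}
Fix $c\ge1$. Let $h$ be even with $\sqrt{n\log n}\le h\le n/2$, and let $k=n-h$. A randomized algorithm that makes at most $n^c$ norm queries and uses $k+h/2$ facilities has approximation ratio $\Omega_c(n/h)$, even for $T=1$.
\end{theorem}
\begin{proof}
Let $H\subseteq X$ be a uniformly random set of size $h$, and let $a=(c+6)h^2/n$. Define
\[
N(x)=\max\{\langle u,|x|\rangle: u\in[0,1]^X,\ u(X)\le h,\ u(H)\le a\}.
\]
Leaving $H$ empty costs at most $a$. If the $h$ largest coordinates of $|x|$ include at most $a$ points of $H$, then $N(x)$ is their sum, which does not depend on $H$.

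Run the algorithm with every query answered by this sum. Consider the sets of $h$ largest coordinates of its queries, and a set $S$ of $h/2$ points left empty by its output. These sets are independent of $H$. By the Chernoff bound, each of them meets $H$ in more than $a$ points with probability at most $2^{-a}\le n^{-c-6}$. So with probability $1-o(1)$ all answers were correct and $N(\mathbf1_S)=h/2$. The ratio is then at least $h/(2a)$.
\end{proof}

\subsection{A lower bound for online \dnc}

\begin{theorem}\label{thm:lower}
Let $B$ be a sufficiently large integer, and let $\tau\ge B\log B$ be even. Put $h=B\tau$, $n=8Bh$ and $k=n-h$. For every multiple $T$ of $B$, there is a distribution over inputs on the $n$-point uniform metric such that $\opt\le2hT/B$, while every online algorithm with $k+h/2$ facilities has expected cost at least $hT/16$.
\end{theorem}

The competitive ratio is therefore at least $B/32$. The smallest $\tau$ gives $B=\Omega((k/\log k)^{1/3})$. Since $h/2\ge k/(16B)$, we also get $\Omega(1/\eps)$ for algorithms with $(1+\eps)k$ facilities.

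\begin{proof}
Let $Y=h\log n$ and $Q=16\lceil\log n\rceil$. Call a set $H$ \emph{heavy} for $S$ if $|H\cap S|\ge\tau$.

\medskip\noindent\textbf{A family of sets.}
We claim that there are $Q^B$ subsets of $X$, each of size $h$, such that every $S$ of size $h/2$ satisfies
\begin{equation}\label{eq:heavy}
\sum_{H\text{ heavy for }S}|H\cap S|<Y .
\end{equation}
Split $X$ into $h$ blocks of size $8B$. Choose the sets independently, each by picking a uniform point from every block. For a fixed $S$, we have $\E[2^{|H\cap S|}]\le e^{|S|/(8B)}=e^{\tau/16}$.

If~\eqref{eq:heavy} fails, then at most $2Y/\tau$ of the sets already have total intersection at least $Y$ with $S$. For fixed $S$ and fixed indices of these sets, Markov's inequality bounds the probability of this by $2^{-Y}e^{Y/8}\le2^{-3Y/4}$. There are at most $n^{h/2}=2^{Y/2}$ choices of $S$. There are at most $(Q^B+1)^{2Y/\tau}\le2^{Y/8}$ choices of indices, because $\tau\ge16(B\log Q+1)$ for large $B$. The union bound proves the claim.

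\medskip\noindent\textbf{The input.}
The input consists of $T/B$ independent phases of $B$ steps. At the start of a phase, all $Q^B$ sets are \emph{active}. In each step, we split the active sets into $Q$ equal parts and keep a uniformly random part active. We then present the monotone norm
\[
N_t(x)=\tau\cdot\max\{\langle u,|x|\rangle:u\in[0,1]^X,\ u(H)\le1\text{ for every active }H\}.
\]
One set is active throughout the phase. Leaving it empty costs at most $h$ in movement and $B\tau=h$ in service. This proves the bound on $\opt$.

\medskip\noindent\textbf{The online cost.}
Before a step, fix a set $S$ of $h/2$ points that the algorithm leaves empty. Each set remains active with probability at most $1/Q$. By~\eqref{eq:heavy}, the heavy sets that remain active cover at most $Y/Q\le h/16$ points of $S$ in expectation. With probability at least $1/2$ they cover at most $h/8$ points.

In that event, let $S'\subseteq S$ be the uncovered part. Then $|S'|\ge3h/8$, and every active set meets $S'$ in fewer than $\tau$ points. If the algorithm occupies at least $h/8$ points of $S'$, it pays at least $h/8$ in movement. Otherwise at least $h/4$ points of $S'$ stay empty. The vector $u$ equal to $1/\tau$ on these points is feasible, so the service cost is at least $h/4$. Each step thus costs at least $h/16$ in expectation.
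\end{proof}

\section{Future work}\label{sec:future}

Our bounds leave several gaps. The optimal online exponent lies between $1/3$ and $1/2$, and the lower bound uses norms that are not symmetric. Our upper bound contains polylogarithmic factors in $n$, $\Delta$ and $T$, so it improves on $O(k)$ only when these factors are small compared with $\sqrt k$. It would be desirable to have a bound in terms of $k$ alone.

The online algorithms are not efficient. With exactly $k$ facilities, our polynomial-time offline ratio is only $O(k+\log T)$, while the oracle lower bound is $\Omega(\sqrt{k/\log k})$.

Finally, the logarithm in Theorem~\ref{thm:offline} arises because Lemma~\ref{lem:deleted} charges the same movement once for each radius. Removing it would give a constant approximation with $(1+\eps)k$ facilities for all monotone norms.

\end{document}
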